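\documentclass[10pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\I}{{\cal I}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\SL}{{\rm SL}(2,\C)}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{lm}{Lemma}
\newtheorem{thm}[lm]{Theorem}
\newtheorem{df}[lm]{Definition}

\begin{document}

\title{The EPRL intertwiners: a sharp lower bound and Lorentzian injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent{\bf Abstract\ }
By how much can the EPRL map shrink an SU(2) intertwiner? Does it remain
injective in Lorentzian signature? In the Euclidean model with $|\gamma|<1$ we
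prove that, whenever the target space is nontrivial, the image of a unit
intertwiner has squared norm at least
$(8\pi)^{-1/2}\big(1+\frac{1-\gamma^2}{12}\sum_ik_i\big)^{-3/2}$. This holds for
every valence and all spins $k_i$, and both the constant and the exponent are
optimal. We also prove that the Lorentzian EPRL map is injective for every
valence $n\ge3$ and every real $\gamma$. Finally, we find the large spin
asymptotics of the extreme eigenvalues of the Gram matrix in both signatures, for
generic ratios of the spins. For $n\ge4$ no rescaling makes the map
asymptotically isometric, except in the trivial Euclidean case $\gamma=\pm1$.
\end{abstract}
\maketitle

\section{Introduction}
The spin-foam model of Engle, Pereira, Rovelli and Livine (EPRL) \cite{EPRL}
(see also \cite{FK}) solves the simplicity constraint by means of a linear map,
which turns SU(2) intertwiners into intertwiners of SU(2)$\times$SU(2) or of
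$\SL$. Kami\'nski, Kisielowski and Lewandowski proved that the Euclidean map is
injective for $\gamma\ge1$ \cite{SFLQG}, and for $|\gamma|<1$ with integer spins
\cite{KKL}. Their final result \cite{KKL2} is that it is injective whenever its
target space is nontrivial. In \cite{KKL} they also found that the Gram matrix
$h$ of the map is not the identity. They proposed a partition function with the
edge amplitude $h^{-1}$, and conjectured that the correction disappears for large
spins.

Those theorems show that $h^{-1}$ exists. They give no estimate of it, and they do
not cover the Lorentzian model. This leaves three questions:
\begin{itemize}
\item How close to zero can an eigenvalue of $h$ be?
\item Can the Lorentzian EPRL map annihilate an intertwiner?
\item Does $h$ approach the identity, or at least a multiple of it, for large spins?
\end{itemize}
For $|\gamma|<1$ we answer the first question by an explicit and asymptotically
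attained bound, which depends only on $\gamma$ and on the sum of the spins. It
contains the injectivity theorems of \cite{KKL,KKL2} for these $\gamma$, and its
proof does not use them. The answer to the second question is no. We are not
aware of an earlier proof of this for general valence.

The answer to the third question is also no. The closest earlier work concerns
the Lorentzian $h$. Puchta \cite{Puchta} obtained its decay as the power $-3/2$ of
the spins and argued that the leading term is a multiple of the identity. Speziale
\cite{Speziale} studied its matrix elements numerically. Saddle point formulae
for coherent states were derived in \cite{LS} for SU(2) and in \cite{DFMS} for
$\SL$. Our estimates apply to all intertwiners at once, so they control the
spectrum. They confirm the power $-3/2$, but show that in the operator norm the
leading term is not a multiple of the identity.

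Section \ref{edge} contains the definitions and the consequences for the edge
amplitude, with examples in Section \ref{example}. The theorems are stated in
Section \ref{statement} and proved in the rest of Section \ref{inj}.

\section{The edge amplitude of the EPRL model}\label{edge}
\subsubsection{The SU(2) intertwiners: definition}
We realize the spin $k$ space $\Hil_k$ as the homogeneous polynomials of degree
$2k$ on $\C^2$, with
\[
(gp)(z)=p(g^Tz),\qquad \|p\|^2=(2k+1)\int|p(z)|^2\,d\mu(z).
\]
Here $\mu$ is the invariant probability measure on $\C P^1=S^2$. A point of $S^2$
is represented by a unit spinor $z$, or by the unit vector
$\vec n=\langle z,\vec\tau z\rangle$, where $\vec\tau$ are the Pauli matrices. The
magnetic basis is $e_m=\binom{2k}{k+m}^{1/2}(z^0)^{k+m}(z^1)^{k-m}$.

Consider an edge shared by $n$ faces with positive spins $k=(k_1,\dots,k_n)$. All
the representations below are self-dual, so the orientations of the faces play no
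role. We write
\[
\Inv_k:=\Inv_{SU(2)}\left(\Hil_{k_1}\otimes\dots\otimes\Hil_{k_n}\right),\qquad
K:=k_1+\dots+k_n ,
\]
and assume $\Inv_k\ne0$, that is $K\in\N$ and $k_i\le K/2$. An intertwiner
$\I\in\Inv_k$ is a polynomial in $z=(z_1,\dots,z_n)$. Being holomorphic, it is
invariant under all of $\SL$. We associate with it a measure on $(S^2)^n$ of total
mass $\|\I\|^2$,
\be\label{nu}
d\nu_\I(z):=|\I(z)|^2\prod_i(2k_i+1)\,d\mu(z_i).
\ee

\subsubsection{The EPRL map}
In the Euclidean model one assumes
$j_i^\pm:=\frac{|1\pm\gamma|}{2}k_i\in\frac12\N$. Let $C$ be the tensor product of
the isometric equivariant embeddings
$\Hil_{k_i}\to\Hil_{j_i^+}\otimes\Hil_{j_i^-}$, and let $P^\pm$ be the orthogonal
projections onto the invariants of the two SU(2) factors. The EPRL map and its
Gram operator are
\be
\iota:=P^+P^-C\colon\ \Inv_k\to\Inv_{j^+}\otimes\Inv_{j^-},\qquad
h:=\iota^\dagger\iota .
\ee
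The target space is nontrivial if and only if
\be\label{parity}
j_1^++\dots+j_n^+\in\N .
\ee
We always assume (\ref{parity}) in the Euclidean case. We also exclude
$\gamma=\pm1$, for which $\iota$ is the identity.

In the Lorentzian model let $n\ge3$ and $\rho_1,\dots,\rho_n\in\R$. The usual
choices are $\rho_i=\gamma k_i$ and $\rho_i=\gamma(k_i+1)$. The principal series
representation $\Hil_{(k,\rho)}$ consists of the functions on $\C^2\setminus\{0\}$
such that $\psi(cz)=c^{\,k-1+i\rho}\,\bar c^{\,-k-1+i\rho}\psi(z)$. The action and
the norm are given by the same formulae as for $\Hil_k$. The isometric embedding
of the lowest SU(2) component is
\[
Y\colon\Hil_k\to\Hil_{(k,\rho)},\qquad (Yp)(z)=\|z\|^{-2(k+1-i\rho)}p(z),
\]
and we use the same letter for its tensor products. The EPRL map sends $\I$ to
an $\SL$ invariant functional, and $h$ is defined by the group averaging product:
\be\label{lor}
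\iota(\I)[\psi]:=\int_{\SL}\langle\psi,gY\I\rangle\,dg,\qquad
\langle\I',h\I\rangle:=\iota(\I)[Y\I'].
\ee
Here $\psi$ is any element of $\bigotimes_i\Hil_{(k_i,\rho_i)}$ which is bounded
on unit spinors. The integral converges absolutely, see (\ref{abs}) below (for
general integrability results see \cite{Kam}). We write
$g=g_0\exp(\frac r2\vec u\cdot\vec\tau)$ with $g_0\in{\rm SU}(2)$, $r\ge0$,
$\vec u\in S^2$, and normalize the Haar measure by
\be\label{haar}
dg=\pi^{-2}\sinh^2r\,dr\,d^2u\,dg_0,\qquad \int d^2u=4\pi,\qquad\int dg_0=1 .
\ee
Up to normalization, $h$ is the operator $\mathbb T$ of \cite{Puchta} and the
minimal spin dipole amplitude of \cite{Speziale}.

In both signatures we write $h(\I):=\langle\I,h\I\rangle$, denote the extreme
eigenvalues of $h$ by $h_{\min}$ and $h_{\max}$, and set
\be\label{alpha}
\alpha:=\frac{|1-\gamma^2|}{4}\quad\text{(Euclidean)},\qquad
\alpha:=\frac{1+\gamma^2}{4}\quad\text{(Lorentzian)}.
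\ee

\subsubsection{The problem with the edge amplitude}
The Euclidean partition function of \cite{KKL} assigns to an edge the orthogonal
projection onto the image of $\iota$,
\be
P^{\rm EPRL}=\iota\,h^{-1}\iota^\dagger ,
\ee
where the original model has $\iota\iota^\dagger$. To compare the two, or to
estimate a sum over spins written in terms of the SU(2) intertwiners, one needs
the size of $h^{-1}$. Injectivity alone would allow it to grow exponentially with
the spins or with the valence. In the Lorentzian model one first has to know that
$h^{-1}$ exists.

\subsubsection{A solution}
The theorems of Section \ref{statement} have the following consequences.
\begin{itemize}
\item In the Euclidean model with $|\gamma|<1$, for every valence and all spins,
\be
1\ \le\ h^{-1}\ \le\ \sqrt{8\pi}\,\Big(1+\frac{1-\gamma^2}{12}K\Big)^{3/2}.
\ee
The first inequality only expresses $\|\iota\|\le1$.
\item In the Lorentzian model $h^{-1}$ exists for every edge of valence at least
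three.
\item Let $n\ge4$, $k_i<K/2$, and rescale all the spins by a large common factor.
Then $h_{\max}/h_{\min}$ stays bounded away from $1$, in either signature. In the
Euclidean case, for every number $c$,
\be
\|c\,\iota\iota^\dagger-P^{\rm EPRL}\|=\|c\,h-1\|\ \ge\
\frac{h_{\max}-h_{\min}}{h_{\max}+h_{\min}} .
\ee
So the conjecture of \cite{KKL} fails for the edge operators, even if a spin
dependent normalization is allowed.
\end{itemize}

\subsubsection{Examples showing that the EPRL map does not become an isometry}
\label{example}
Take four equal spins $k_i=\lambda$. Let the $\vec n_i$ be the unit vectors
$(\pm x_1,\pm x_2,\pm x_3)$ with an even number of minus signs, where all
$|x_a|<1$. By Lemma \ref{coherent} below, the corresponding normalized coherent
intertwiner satisfies, in either signature,
\[
\lambda^{3/2}h(\I)\ \longrightarrow\
\left[64\pi\alpha^3(1-x_1^2)(1-x_2^2)(1-x_3^2)\right]^{-1/2}.
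\]
The limit is smallest for the regular tetrahedron and is unbounded as $x_1\to1$.
Hence $h_{\max}/h_{\min}\to\infty$.

The difference is also visible in the partition functions. Consider the 2-complex
made of $n$ discs glued along a circle of $l$ edges. Up to the common face
amplitudes, the partition function of \cite{KKL} is
${\rm Tr}\,(P^{\rm EPRL})^l=\dim\Inv_k$, and the original one is ${\rm Tr}\,h^l$.
The ratio of the second to the first is at most $h_{\max}^l$. By Theorem
\ref{large} it tends to $0$ for generic ratios of the spins.

\section{Injectivity and norm of the map $\I\mapsto\iota(\I)$}\label{inj}
\subsection{Statement of the results}\label{statement}

\begin{thm}\label{bound}
In the Euclidean model with $|\gamma|<1$, under the condition (\ref{parity}), every
$\I\in\Inv_k$ satisfies
\be\label{main}
\|\iota(\I)\|^2\ \ge\ \frac1{\sqrt{8\pi}}
\Big(1+\frac{1-\gamma^2}{12}\sum_{i=1}^nk_i\Big)^{-3/2}\|\I\|^2 .
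\ee
For every rational $\gamma\in(-1,1)$ and every $n\ge4$ there is a sequence of
intertwiners with $K\to\infty$ along which the ratio of the two sides tends to $1$.
\end{thm}

\begin{thm}\label{lorentz}
In the Lorentzian model, for every $n\ge3$, all spins $k_i$ and all real $\rho_i$,
the operator $h$ is positive definite. In particular the Lorentzian EPRL map is
injective.
\end{thm}

For the third theorem fix $n\ge3$ positive numbers $A_i$ with $A_i<A/2$, where
$A:=\sum_iA_i$. Put $k_i=\lambda A_i$, and let $\lambda\to\infty$ through values
for which the assumptions of Section \ref{edge} hold. In the Lorentzian case take
$\rho_i=\gamma k_i$ or $\rho_i=\gamma(k_i+1)$. Define the set of closed
configurations, and on it a $3\times3$ matrix and a function:
\be
\Cl:=\Big\{z\in(S^2)^n:\sum_iA_i\vec n_i=0\Big\},\qquad
H(z):=\sum_iA_i\big(1-\vec n_i\vec n_i^{\,T}\big),\qquad
\omega(z):=\frac{1}{\sqrt{\pi\alpha^3\det H(z)}} .
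\ee
The matrix $H$ is positive definite unless the $\vec n_i$ are collinear, in which
case $\omega=\infty$. We call $(A_i)$ {\it generic} if no sum
$\pm A_1\pm\dots\pm A_n$ vanishes, that is if $\Cl$ contains no collinear
configuration.

\begin{thm}\label{large}
In the Euclidean model with $\gamma\ne\pm1$ and in the Lorentzian model:
\begin{itemize}
\item[a)] $\lim\lambda^{3/2}h_{\max}=\max_\Cl\omega$, which is finite exactly when
$(A_i)$ is generic.
\item[b)] $\limsup\lambda^{3/2}h_{\min}\le\min_\Cl\omega<\infty$. If $(A_i)$ is
generic, or if the model is Euclidean with $|\gamma|<1$, then
$\lim\lambda^{3/2}h_{\min}=\min_\Cl\omega$.
\item[c)] If $n\ge4$, then $\min_\Cl\omega<\max_\Cl\omega$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{bound}}
We write $\|\iota(\I)\|^2$ as an average of second differences of certain
probability distributions, taken at their means, and bound each of them from
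below. Optimality is proved at the end of Section \ref{cohsec}.

\subsubsection{Auxiliary definitions}
\begin{df}
A Bernoulli sum is a finite sum of independent random variables with values in
$\{0,1\}$. For a random variable $M$ we set
\[
\Delta(M):=\Pb(M=0)-\tfrac12\Pb(M=1)-\tfrac12\Pb(M=-1).
\]
\end{df}
We will use two functions of $v\ge0$,
\[
F(v):=\frac{(1+v)^{-3/2}}{\sqrt{8\pi}},\qquad
F^+(v):=\frac1{2\pi}\int_{-\pi}^{\pi}(1-\cos\theta)\,e^{-v(1-\cos\theta)}\,d\theta .
\]
The function $F$ is convex. The substitution $\theta\to\theta/\sqrt v$ shows that
$F^+(v)/F(v)\to1$ as $v\to\infty$.

\subsubsection{Useful inequalities}
It is classical that an integer mean of a Bernoulli sum is also its mode
\cite{Darroch}. We need a quantitative version. The reduction to the binomial case
in the proof is Hoeffding's \cite{Hoeffding}.

\begin{lm}\label{bern}
If $X$ is a Bernoulli sum with integer mean $J$ and variance $v$, then
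$F(v)\le\Delta(X-J)\le F^+(v)$.
\end{lm}

\begin{proof}
Let $p_1,\dots,p_L$ be the means of the summands. We have
$|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)$, so
$|\Ex e^{i\theta X}|\le e^{-v(1-\cos\theta)}$. The upper bound follows from
\[
\Delta(X-J)=\frac1{2\pi}\int_{-\pi}^\pi(1-\cos\theta)\,\Ex e^{i\theta(X-J)}\,d\theta .
\]

For the lower bound, suppose first that $X$ is binomial with $a+b$ trials and mean
$a$, where $a,b\ge1$ are integers. Put $u:=1/v=1/a+1/b\le2$. The probabilities of
$a+1$ and $a-1$ are $\frac a{a+1}$ and $\frac b{b+1}$ times the probability of $a$.
Therefore
\[
\Delta(X-a)=\frac{\Pb(X=a)}2\Big(\frac{1/a}{1+1/a}+\frac{1/b}{1+1/b}\Big)
\ \ge\ \frac{\Pb(X=a)}2\,\frac u{1+u}.
\]
Stirling's inequalities $1\le N!\,(e/N)^N/\sqrt{2\pi N}\le e^{1/(12N)}$, together
with $e^{u/6}\le1+u$ on $[0,2]$, give
\[
\Pb(X=a)=\binom{a+b}{a}\frac{a^ab^b}{(a+b)^{a+b}}\ \ge\
\sqrt{\frac u{2\pi}}\,e^{-u/12}\ \ge\ \frac1{\sqrt{2\pi}}\sqrt{\frac u{1+u}} .
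\]
Since $u/(1+u)=1/(1+v)$, we obtain $\Delta(X-a)\ge F(v)$. The inequality also
holds for constant $X$, where $\Delta=1$, and it is unaffected by integer shifts
of $X$.

In the general case let $\ell\le F$ be the tangent line of $F$ at $v$. On the
compact set of $p'\in[0,1]^L$ with $\sum_lp'_l=J$ consider
\[
T(p'):=\Delta(X'-J)-\ell\big(\Ex(X'-J)^2\big),
\]
where $X'$ is the Bernoulli sum with parameters $p'$. This is the expectation of a
fixed function of $X'$, so it is given by a symmetric polynomial which is affine in
each $p'_l$. Among the minimizers of $T$ choose one with the fewest entries in
$(0,1)$. Suppose that two such entries $p'_1,p'_2$ are different. When their sum
and the other entries are fixed, $T=c_0+c_1p'_1p'_2$. Minimality forces $c_1=0$.
We can then move one of the two entries to $0$ or $1$ without changing $T$, contrary
to our choice.

Hence at this minimizer $X'$ is constant or a shifted binomial variable with
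integer mean. By the first part $\min T\ge0$, and so
$\Delta(X-J)\ge\ell(v)=F(v)$.
\end{proof}

\subsubsection{Relation between intertwiners and Bernoulli sums}
\begin{lm}\label{diag}
Let $|\gamma|<1$. For every sequence of magnetic numbers $m=(m_1,\dots,m_n)$ with
$\sum_im_i=0$ there is a Bernoulli sum $X_m$ with mean $J:=\sum_ij_i^+$ and variance
\be\label{var}
v_m=\alpha\sum_i\frac{k_i^2-m_i^2}{2k_i-1},
\ee
such that every $\I=\sum_m\I_m\,e_{m_1}\otimes\dots\otimes e_{m_n}\in\Inv_k$ satisfies
\be\label{hdiag}
h(\I)=\sum_m|\I_m|^2\,\Delta(X_m-J).
\ee
\end{lm}

\begin{proof}
Consider one face and drop the index $i$. We have $k=j^++j^-$ with $j^\pm\ge\frac12$,
so $2k-1>0$, and
\[
Ce_m=\sum_x\left[\frac{\binom{2j^+}{x}\binom{2j^-}{k+m-x}}{\binom{2k}{k+m}}\right]^{1/2}
e_{x-j^+}\otimes e_{m-x+j^+}.
\]
The squared coefficients form a hypergeometric distribution in $x$. Its mean is
$j^++\frac{1+\gamma}2m$ and its variance is $\alpha(k^2-m^2)/(2k-1)$.

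Such a distribution is that of a Bernoulli sum \cite{VM}. Indeed, its generating
polynomial in $y$ is proportional to the derivative of order $k-m$ of
$w\mapsto(w+y)^{2j^+}(w+1)^{2j^-}$ at $w=0$. By the Gauss--Lucas theorem this can
vanish only if $0$ lies on the segment joining $-y$ and $-1$, that is if $y$ is
real and $y\le0$. So the generating polynomial is a product of factors $1-p+py$
with $0<p\le1$. We define $X_m$ as the sum of $n$ independent variables of this
kind, one for each face. It has the stated mean and variance.

The vector $\Psi=C\I$ is invariant under the diagonal SU(2). Hence $P^+\Psi$ is
invariant under both the diagonal and the first factor, which gives
$\iota(\I)=P^+\Psi$. For the same reason $g\mapsto\langle\Psi,(g,1)\Psi\rangle$ is
a class function on SU(2). With $g_\theta={\rm diag}(e^{i\theta/2},e^{-i\theta/2})$,
the Weyl integration formula gives
\[
h(\I)=\langle\Psi,P^+\Psi\rangle
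=\frac1{4\pi}\int_0^{4\pi}(1-\cos\theta)\,\langle\I,C^\dagger(g_\theta,1)C\,\I\rangle\,d\theta .
\]
The operator $C^\dagger(g_\theta,1)C$ is diagonal in the magnetic basis, with
entries $\Ex e^{i\theta(X_m-J)}$. Only those $m$ with $\sum_im_i=0$ occur in $\I$.
Integration over $\theta$ yields (\ref{hdiag}).
\end{proof}

\subsubsection{The final step}
Let $\|\I\|=1$. By invariance, the squares of the three components of the $i$-th
angular momentum have equal expectation values. Thus
$\sum_m|\I_m|^2m_i^2=k_i(k_i+1)/3$, and
\[
\sum_m|\I_m|^2v_m=\alpha\sum_i\frac{k_i^2-k_i(k_i+1)/3}{2k_i-1}=\frac{\alpha K}3 ,
\]
independently of $\I$. Condition (\ref{parity}) says that $J$ is an integer.
Lemmas \ref{diag} and \ref{bern} and Jensen's inequality now give
\[
h(\I)\ \ge\ \sum_m|\I_m|^2F(v_m)\ \ge\ F(\alpha K/3),
\]
which is (\ref{main}). \qed

\subsection{Proof of Theorem \ref{lorentz}}
Since $\I$ is an $\SL$ invariant polynomial, the group average multiplies it by a
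scalar function which does not depend on $\I$. We express $h$ through the squared
modulus of this function, and then show by induction on $n$ that the function is
not identically zero.

\subsubsection{Important functions}
For $s\in\C^n$ and unit spinors $z_i$ define
\be
c_s(g,z):=\prod_i\|gz_i\|^{-2s_i},\qquad D_s(z):=\int_{\SL}c_s(g,z)\,dg .
\ee
The function $D_s$ is the contact Witten diagram on hyperbolic 3-space. We write
$gz$ for the transformed point of $(S^2)^n$. The identity
$c_s(g'g,z)=c_s(g',gz)\,c_s(g,z)$ implies
\be\label{cov}
D_s(gz)=D_s(z)/c_s(g,z).
\ee
In the coordinates (\ref{haar}) we have
$q_i:=\|gz_i\|^2=\cosh r+\vec u\cdot\vec n_i\sinh r$, so
\be\label{q}
q_i\ge e^{-r},\qquad q_i\ge\tfrac14e^r|\vec u+\vec n_i|^2,\qquad
\int\frac{d^2u}{4\pi\,q_i}=\int\frac{d\mu(z_i)}{q_i}=\frac r{\sinh r}.
\ee
Put $\sigma_i:={\rm Re}\,s_i$ and $\sigma:=\sum_i\sigma_i$. A {\it cluster} of $z$ is
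a maximal set $Q$ of indices whose points coincide. We call $z$ {\it stable} if
$\sigma_Q:=\sum_{i\in Q}\sigma_i<\sigma/2$ for every cluster.

\begin{lm}\label{conv}
If all $\sigma_i\ge1$, then $D_s$ converges absolutely and is continuous on the open
set of stable configurations.
\end{lm}

\begin{proof}
Fix a stable configuration and let $Q$ run over its clusters. There is $\delta>0$
such that, for all nearby $z$ and every $\vec u$, the indices with
$|\vec u+\vec n_i|<\delta$ lie in a single $Q$. By (\ref{q}),
\[
|c_s(g,z)|\le{\rm const}\sum_Qe^{-(\sigma-\sigma_Q)r}\sum_{i\in Q}q_i^{-\sigma_Q},
\qquad \int\frac{d^2u}{4\pi}\,q_i^{-\sigma_Q}\le e^{(\sigma_Q-1)r}\frac r{\sinh r}.
\]
After integration over $\vec u$, the radial integrand is continuous in $z$ and is
dominated by the integrable function
${\rm const}\sum_Qre^{-(\sigma-2\sigma_Q)r}$.
\end{proof}

\subsubsection{A positive formula for $h$}
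In this subsection $s_i=k_i+1-i\rho_i$. Since $k_i\le\sum_{l\ne i}k_l$ and $n\ge3$,
we have $\sigma_i<\sigma/2$. So every configuration of distinct points is stable,
both for $s$ and for $s+\bar s=2k+2$.

The invariance of $\I$ gives $(gY\I)(z)=c_s(g^T,z)\,\I(z)$ on unit spinors. It also
gives $|c_s(g,z)\I(z)|\le\sup|\I|\prod_iq_i^{-1}$, with the supremum taken over
unit spinors. By (\ref{q}),
\be\label{abs}
\iint|c_s(g,z)\,\I(z)|\,dg\prod_id\mu(z_i)\ \le\
\sup|\I|\ \frac4\pi\int_0^\infty\frac{r^n\,dr}{\sinh^{n-2}r}\ <\ \infty .
\ee
Therefore (\ref{lor}) converges, and by Fubini's theorem
\be\label{hD}
h(\I)=\int D_s\,d\nu_\I .
\ee
The integrand is complex, so we average it along the $\SL$ orbits. Integration
along these orbits, with the weight $D_{2k+2}$, was used for the SU(2) scalar
product in \cite{FKL}; see \cite{HK} for the general setting.

\begin{lm}\label{average}
For $f\in L^1(\nu_\I)$ we have $\int f\,d\nu_\I=\int f^\natural\,d\nu_\I$, where
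\[
f^\natural(z):=\frac1{D_{2k+2}(z)}\int f(gz)\,c_{2k+2}(g,z)\,dg .
\]
\end{lm}

\begin{proof}
Under $z\mapsto gz$ the measure $d\mu(z_i)$ is multiplied by $\|gz_i\|^{-4}$, and
$|\I|^2$, evaluated on unit spinors, by $\prod_i\|gz_i\|^{-4k_i}$. Thus
$d\nu_\I(gz)=c_{2k+2}(g,z)\,d\nu_\I(z)$. Substituting $w=gz$ and using (\ref{cov}),
\[
\int f^\natural d\nu_\I=\iint\frac{f(w)}{D_{2k+2}(g^{-1}w)}\,d\nu_\I(w)\,dg
=\int f(w)\,\frac{\int c_{2k+2}(g^{-1},w)\,dg}{D_{2k+2}(w)}\,d\nu_\I(w).
\]
The last fraction equals $1$, because $\SL$ is unimodular. The same computation for
$|f|$ justifies the change of the order of integration.
\end{proof}

We apply the lemma to $f=D_s$. By (\ref{cov}) and $c_{2k+2}/c_s=\overline{c_s}$,
\be\label{pos}
h(\I)=\int S\,d\nu_\I,\qquad S:=\frac{|D_s|^2}{D_{2k+2}}\ \ge\ 0 .
\ee

\subsubsection{Inductive steps}
\begin{lm}\label{nonzero}
Let $n\ge3$, and let $s\in\C^n$ satisfy $1\le\sigma_i<\sigma/2$ for all $i$ and
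$\max_i\sigma_i>1$. Then $D_s(z)\ne0$ for some configuration $z$ of distinct points.
\end{lm}

\begin{proof}
Take $z_n=(1,0)$, and $z_i$ proportional to $(\zeta_i,1)$ for $i<n$. In the Iwasawa
coordinates $(x,y)\in\C\times\R_+$, the function $D_s$ is equal, up to a nowhere
vanishing factor, to
\[
\tilde D_s(\zeta_1,\dots,\zeta_{n-1})=\int\frac{d^2x\,dy}{y^3}\ y^{s_n}
\prod_{i<n}\Big(\frac y{y^2+|x-\zeta_i|^2}\Big)^{s_i}.
\]

For $n=3$ this is the well-known three-point integral \cite{FMMR}. Put
$\Sigma=(s_1+s_2+s_3)/2$. We introduce a Feynman parameter $t$ and integrate over
$x$, then $y$, then $t$:
\begin{align*}
\tilde D_s(0,1)&=\frac{\pi\,\Gamma(s_1+s_2-1)}{\Gamma(s_1)\Gamma(s_2)}
\int_0^1dt\int_0^\infty dy\
\frac{t^{s_1-1}(1-t)^{s_2-1}\,y^{2\Sigma-3}}{\big(y^2+t(1-t)\big)^{s_1+s_2-1}}\\
&=\frac\pi2\,\Gamma(\Sigma-1)\prod_{i=1}^3\frac{\Gamma(\Sigma-s_i)}{\Gamma(s_i)} .
\end{align*}
All the arguments of the Gamma functions have positive real parts. So the integrals
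converge absolutely and the result is not zero.

Next let $n=4$ with all $\sigma_i$ equal, and hence greater than $1$. We have
\[
\int d^2\zeta_3\,\Big(\frac y{y^2+|x-\zeta_3|^2}\Big)^{s_3}=\frac{\pi\,y^{2-s_3}}{s_3-1},
\qquad\text{so}\qquad
\int d^2\zeta_3\,\tilde D_s(0,1,\zeta_3)=\frac{\pi}{s_3-1}\,
\tilde D_{(s_1,\,s_2,\,s_4-s_3+2)}(0,1).
\]
The new exponents have real parts $(\sigma_1,\sigma_1,2)$, which satisfy the
assumptions for $n=3$. The same computation with real exponents therefore justifies
the use of Fubini's theorem. The right hand side is not zero, so
$\tilde D_s(0,1,\zeta_3)\ne0$ for some $\zeta_3\ne0,1$.

In all the remaining cases the two smallest $\sigma_i$, say $\sigma_1$ and
$\sigma_2$, satisfy $\sigma_1+\sigma_2<\sigma/2$. Then $s'=(s_1+s_2,s_3,\dots,s_n)$
satisfies the assumptions for $n-1$ points. By induction there are distinct points
$z_2,\dots,z_n$ with
\[
D_s(z_2,z_2,z_3,\dots,z_n)=D_{s'}(z_2,z_3,\dots,z_n)\ne0 .
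\]
The configuration on the left is stable. By Lemma \ref{conv}, $D_s$ remains nonzero
when its first two points are slightly separated.
\end{proof}

By Lemmas \ref{conv} and \ref{nonzero}, the function $S$ in (\ref{pos}) is strictly
positive on a nonempty open set. A nonzero polynomial $\I$ vanishes only on a set
of measure zero. Hence $h(\I)=\iota(\I)[Y\I]>0$, which proves Theorem
\ref{lorentz}. \qed

\subsection{Proof of Theorem \ref{large}}
We first show that every finite value of $\omega$ is attained asymptotically by a
coherent intertwiner, and then that no intertwiner goes beyond these values. In the
Euclidean case we may take $\gamma\ge0$, since $\gamma\to-\gamma$ exchanges the two
SU(2) factors.

Let $\Cl^\circ\subset\Cl$ be the set of non-collinear closed configurations. It is
dense in $\Cl$. Indeed, since $A_i<A/2$, a collinear polygon has at least two sides
in each of its two directions. Each of these two chains can be bent slightly, so
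that their ends approach by the same amount.

\subsubsection{Asymptotic formulae}
For a sequence of spins $j$ and an orthonormal basis $\phi_a$ of $\Inv_j$ put
\be
B_j(z):=\sum_a|\phi_a(z)|^2=\int_{{\rm SU}(2)}\prod_i\langle z_i,g_0z_i\rangle^{2j_i}\,dg_0\ \le\ 1 .
\ee
The first formula of the next lemma is due to Livine and Speziale \cite{LS}.

\begin{lm}\label{laplace}
Let $b(z):=(\pi\lambda^3\det H(z))^{-1/2}$. Uniformly on compact subsets of
$\Cl^\circ$,
\[
B_{tk}=t^{-3/2}\,b\,(1+o(1)),\qquad D_{2tk+\beta}=t^{-3/2}\,b\,(1+o(1)).
\]
In the first formula $t>0$ is fixed and the $tk_i$ are spins with an integer sum. In
the second, $\beta\in\C^n$ and $t\in\C$ are fixed, with ${\rm Re}\,t>0$.
\end{lm}

\begin{proof}
Write $g_0=p_0+i\vec p\cdot\vec\tau$. The integrand of $B_{tk}$ is even in $g_0$, so
\[
B_{tk}=\frac1{\pi^2}\int_{|\vec p|<1}\prod_i(p_0+i\vec p\cdot\vec n_i)^{2t\lambda A_i}\,
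\frac{d^3p}{p_0},\qquad p_0=\sqrt{1-|\vec p|^2}.
\]
The modulus of the product is at most $e^{-t\lambda\,\vec p\cdot H\vec p}$. By
closure, its logarithm near $0$ is $-t\lambda(\vec p\cdot H\vec p+O(|\vec p|^3))$.
The region $|\vec p|>1/2$ contributes an exponentially small amount. In the rest we
rescale $\vec p$ by $\lambda^{-1/2}$ and use dominated convergence.

For the second formula put $\vec x=r\vec u$ and $\Phi_z(\vec x):=\sum_iA_i\log q_i$. Then
\[
D_{2tk+\beta}=\frac1{\pi^2}\int_{\R^3}e^{-2t\lambda\Phi_z(\vec x)}\,
\frac{\sinh^2r}{r^2}\prod_iq_i^{-\beta_i}\,d^3x ,\qquad
\Phi_z(\vec x)=\vec x\cdot\sum_iA_i\vec n_i+\tfrac12\,\vec x\cdot H\vec x+O(r^3).
\]
The linear term vanishes by closure. Each $\log q_i$ is convex in $r$, so
$\Phi_z\ge c\min(r^2,r)$, with $c>0$ uniform on a compact subset of $\Cl^\circ$. The
remaining factor of the integrand equals $1$ at $0$ and grows at most
exponentially, at a rate independent of $\lambda$. The same rescaling and dominated
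convergence finish the proof.
\end{proof}

The expansion of $\Phi_z$ and the cocycle identity also show the following fact,
which we use twice below: for any $z\in(S^2)^n$, the configuration $gz$ is closed if
and only if $g$ is a critical point of $\Phi_z=\sum_iA_i\log\|gz_i\|^2$.

We need an analogue of (\ref{pos}) in the Euclidean case $\gamma>1$, where
$j^+=k+j^-$. Identify $\Hil_{j^-}$ with its complex conjugate. For one face the
embedding is then
\[
Cp=\Big(\frac{2k+1}{2j^++1}\Big)^{1/2}\sum_{m=-j^-}^{j^-}(p\,e_m)\otimes\bar e_m .
\]
Indeed, this map is equivariant, and it is isometric because $\sum_m|e_m|^2=1$ on
unit spinors. Hence $\iota(\I)$ is $\sum_a(\I\phi_a)\otimes\bar\phi_a$, with $\phi_a$
an orthonormal basis of $\Inv_{j^-}$, times the product of the above constants. Since
$B_j(gz)=c_{2j}(g,z)B_j(z)$, Lemma \ref{average} gives
\be\label{posE}
h(\I)=\int B_{j^-}\,d\nu_\I=\int S\,d\nu_\I,\qquad
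S:=\frac{B_{j^-}\,D_{2j^++2}}{D_{2k+2}} .
\ee
In both (\ref{pos}) and (\ref{posE}) the function $S$ is $\SL$ invariant, by
(\ref{cov}). We apply Lemma \ref{laplace} with $t=1$ to the denominators, and with
$t=(1-i\gamma)/2$ or $t=(\gamma\pm1)/2$ to the numerators. In both cases
\be\label{Slim}
\lambda^{3/2}S\ \longrightarrow\ \omega\qquad
\text{uniformly on compact subsets of }\Cl^\circ .
\ee

\subsubsection{Coherent intertwiners}\label{cohsec}
The coherent intertwiner \cite{LS} of a configuration $\xi$ is
\[
\I_\xi(z):=\int_{{\rm SU}(2)}\prod_i\langle g_0\xi_i,z_i\rangle^{2k_i}\,dg_0,\qquad
\|\I_\xi\|^2=B_k(\xi).
\]
The Lorentzian case of the next lemma is of the type obtained by the saddle point
method in \cite{DFMS}.

\begin{lm}\label{coherent}
For $\xi\in\Cl^\circ$ we have $\lambda^{3/2}h(\I_\xi)/\|\I_\xi\|^2\to\omega(\xi)$.
\end{lm}

\begin{proof}
In the Euclidean case $|\gamma|<1$, the map $C$ sends a coherent state to a product
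of two coherent states. So $h(\I_\xi)=B_{j^+}(\xi)B_{j^-}(\xi)$, and Lemma
\ref{laplace} applies.

In the other cases let ${\cal K}$ be a compact neighborhood of $\xi$ in $\Cl^\circ$,
and let $U=\SL\,{\cal K}$. The function $\Phi_\xi$ has a nondegenerate critical point
at $\vec x=0$. Hence for $z$ near $\xi$ the function $\Phi_z$ has a critical point
near $0$, and $z\in U$. So $U$ contains a neighborhood in $(S^2)^n$ of the SU(2) orbit
of $\xi$.

It follows that $|\I_\xi|\le e^{-c\lambda}$ outside $U$ for some $c>0$, while
$|\I_\xi|\le1$ everywhere. Let $f$ be $D_s$ or $B_{j^-}$, according to the case. By
(\ref{abs}), or by $B_{j^-}\le1$, the integrals of $1$ and of $|f|$ with respect to
$\nu_{\I_\xi}$ over the complement of $U$ are exponentially small. They are
negligible, because $\|\I_\xi\|^2$ is of order $\lambda^{-3/2}$.

Since $U$ is invariant, Lemma \ref{average} gives
$\int_Uf\,d\nu_{\I_\xi}=\int_US\,d\nu_{\I_\xi}$. By (\ref{Slim}) and the invariance of
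$S$, every limit point of $\lambda^{3/2}h(\I_\xi)/\|\I_\xi\|^2$ lies between
$\min_{\cal K}\omega$ and $\max_{\cal K}\omega$. We now shrink ${\cal K}$ to $\xi$.
\end{proof}

This lemma proves the optimality statement of Theorem \ref{bound}. Take the four
normals of a regular tetrahedron, with weights $A_i=1$. If $n>4$, split one face
into $n-3$ faces with the same normal and rational weights of sum $1$. For rational
$\gamma$, all sufficiently divisible $\lambda$ are allowed. We have
$H=\frac23A\cdot1$, so
\[
\frac{h(\I_\xi)}{\|\I_\xi\|^2}\ \sim\ \frac1{\sqrt\pi}\Big(\frac{2\alpha K}3\Big)^{-3/2}
=\frac1{\sqrt{8\pi}}\Big(\frac{1-\gamma^2}{12}K\Big)^{-3/2},
\]
which is asymptotic to the factor in (\ref{main}).

\subsubsection{Arbitrary intertwiners}
Lemma \ref{coherent} and the density of $\Cl^\circ$ give
\[
\liminf\lambda^{3/2}h_{\max}\ge\max_\Cl\omega,\qquad
\limsup\lambda^{3/2}h_{\min}\le\min_\Cl\omega<\infty .
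\]
This settles a) for non-generic $(A_i)$. It remains to prove the opposite
inequalities in the cases claimed.

Consider first the Lorentzian model, or the Euclidean model with $\gamma>1$, and let
$(A_i)$ be generic. Then $\Cl^\circ=\Cl$ is compact. If the points $z_i$ are distinct,
(\ref{q}) gives $\Phi_z\ge(A-2\max_iA_i)\,r-{\rm const}$. So $\Phi_z$ attains its
minimum, and the orbit of $z$ meets $\Cl$. By (\ref{pos}) or (\ref{posE}), and the
invariance of $S$,
\[
\inf_\Cl S\le h_{\min}\le h_{\max}\le\sup_\Cl S .
\]
Together with (\ref{Slim}) this proves a) and b).

Now consider the Euclidean model with $|\gamma|<1$. Take any sequence of unit
intertwiners $\I$, and pass to a subsequence along which $\nu_\I$ converges weakly.
The limit $\nu$ is a rotation invariant probability measure.

Integrating (\ref{nu}) over the azimuthal angles gives the joint law under $\nu_\I$
of the third components $n_{i,3}$ of the vectors $\vec n_i$. One draws $m$ with
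probability $|\I_m|^2$, and then draws each $(1+n_{i,3})/2$ from the beta
distribution with parameters $k_i+m_i+1$ and $k_i-m_i+1$. Given $m$, the variable
$n_{i,3}$ has mean $m_i/(k_i+1)$ and variance at most $1/(2k_i+3)$. Hence the law of
$(m_i/k_i)_i$ converges to the law of $(n_{i,3})_i$ under $\nu$.

This has two consequences. First, $\sum_im_i=0$ and rotation invariance imply that
$\nu$ is supported on $\Cl$. Second, by (\ref{var}), $v_m/\lambda$ converges in law to
$\alpha H_{33}/2$. Lemmas \ref{bern} and \ref{diag} and Fatou's lemma give
\be\label{fatou}
\liminf\lambda^{3/2}h(\I)\ \ge\ \frac1{\sqrt{\pi\alpha^3}}\int H_{33}^{-3/2}\,d\nu
\ =\ \int\omega\,d\nu\ \ge\ \min_\Cl\omega .
\ee
The equality uses the rotation invariance of $\nu$ and the identity
$\frac1{4\pi}\int(\vec u\cdot H\vec u)^{-3/2}d^2u=(\det H)^{-1/2}$, which is the
Gaussian integral written in polar coordinates. This proves b).

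If $(A_i)$ is generic, then $\sum_iA_i(1-x_i^2)$ has a positive minimum on the set of
$x\in[-1,1]^n$ with $\sum_iA_ix_i=0$. So $v_m\ge c\lambda$ for all the $m$ that
occur. Lemma \ref{bern} then gives $\Delta(X_m-J)=F(v_m)(1+o(1))$ uniformly in $m$,
and $\lambda^{3/2}F(v_m)$ is bounded. Thus (\ref{fatou}) improves to
$\lambda^{3/2}h(\I)\to\int\omega\,d\nu\le\max_\Cl\omega$, which proves a).

\subsubsection{Dependence on the shape}
It remains to prove c), that is to show that $\det H$ is not constant on $\Cl$. If
$n\ge5$, the two smallest $A_i$ have sum at most $2A/5<A/2$. Giving them a common
direction reduces $n$ by one, so we may assume $n=4$.

Since $A_i<A/2$, the intervals $(|A_1-A_2|,A_1+A_2)$ and $(|A_3-A_4|,A_3+A_4)$
intersect. So there is a closed quadrilateral made of two nondegenerate triangles
with a common side along the third axis $\vec e_3$. Write
$\vec n_i=x_i\vec e+y_i\vec e_3$ for $i=1,2$ and $\vec n_i=x_i\vec f+y_i\vec e_3$ for
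$i=3,4$. The horizontal unit vectors $\vec e$ and $\vec f$ can be chosen freely
without violating closure. Put
\[
a=\sum_{i=1,2}A_ix_i^2>0,\quad a'=\sum_{i=3,4}A_ix_i^2>0,\quad
p=\sum_{i=1,2}A_ix_iy_i,\quad p'=\sum_{i=3,4}A_ix_iy_i,\quad c=\vec e\cdot\vec f .
\]
In horizontal and vertical blocks,
\[
H=\begin{pmatrix}A\cdot1-a\,\vec e\,\vec e^{\,T}-a'\vec f\vec f^{\,T}&-p\,\vec e-p'\vec f\\
-(p\,\vec e+p'\vec f)^T&a+a'\end{pmatrix},
\]
and therefore
\[
\det H=A(a+a')(A-a-a')-A(p^2+p'^2+2pp'c)+\big[aa'(a+a')+ap'^2+a'p^2\big](1-c^2).
\]
The square bracket is positive, so this is a nonconstant function of $c\in[-1,1]$.
This completes the proof of Theorem \ref{large}. \qed

\section{Short Discussion}
For $|\gamma|<1$ the edge amplitude of \cite{KKL} grows at most like the power $3/2$
of the total spin, however many faces meet at the edge. In this case the adjoint of
$\iota$ is the multiplication of invariant polynomials,
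$\Inv_{j^+}\otimes\Inv_{j^-}\to\Inv_k$. Theorem \ref{bound} can therefore also be
read as a quantitative form of Kempe's theorem, that the invariants of weighted
points on a line are generated in the lowest degree \cite{HMSV}.

In the Lorentzian model the EPRL map loses no intertwiner, and there is no
obstruction analogous to (\ref{parity}). The matrix $h^{-1}$, on which the correction
of \cite{KKL} is based, is thus available in the physical signature.

At large spins $h$ is governed in both signatures by the same function
$(\det H)^{-1/2}$ of the shape of the polyhedron. The scalar leading term of
\cite{Puchta} is obtained by replacing $m_i^2$ with its mean $k_i(k_i+1)/3$. In our
proof of Theorem \ref{bound} that replacement is Jensen's inequality. It is
asymptotically exact for the shapes with $H$ proportional to the identity, but not
for the others.

Two questions remain open. For the Lorentzian model and for the Euclidean model with
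$|\gamma|>1$ we have no explicit lower bound at finite spins. In these two cases we
have also determined the limit of $\lambda^{3/2}h_{\min}$ only for generic ratios of
the spins.

\end{document}
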